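\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cc}{{\bf C}}
\newcommand{\rr}{{\bf R}}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\del}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\pd}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\var}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Smooth equivalence without pseudoconvexity]{Smooth equivalence of families of rigid domains without pseudoconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

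\begin{abstract}
We prove that two smooth families of bounded rigid domains in $\cc^n$ with biholomorphic fibers are smoothly equivalent, up to the boundary, if one of them consists of domains of finite type or of convex domains. The domains of finite type need not be pseudoconvex. This answers a question of Gaussier and Gong for an open and dense set of families; the answer was known for strictly pseudoconvex domains. For arbitrary smooth families of rigid domains, we show that an equivalence which is continuous up to the boundary is smooth.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns the dependence on a parameter of biholomorphic mappings between domains that vary smoothly. A \emph{smooth family} $\cD=\{D^\la\colon 0\leq\la\leq1\}$ consists of bounded domains in $\cc^n$ with $C^\infty$ boundary, for which there are diffeomorphisms $\Gamma^\la\colon\ov{D^0}\to\ov{D^\la}$ with $\Gamma^\la(x)$ of class $C^\infty$ in $(x,\la)$. A family of mappings $F^\la$ defined on $\ov{D^\la}$ is \emph{smooth} (resp.\ \emph{continuous}) if $F^\la\circ\Gamma^\la(x)$ is $C^\infty$ (resp.\ continuous) on $\ov{D^0}\times[0,1]$. A domain is \emph{rigid} if its automorphism group is trivial.

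Bertrand--Gong~\cite{BG} asked whether two smooth families with biholomorphic fibers are equivalent under a smooth family of biholomorphisms. Gaussier--Gong~\cite{GG} gave counterexamples in every dimension, and asked whether the answer is positive when all the domains are rigid. They proved this for $n=1$. For rigid strictly pseudoconvex domains in $\cc^n$ they proved that the family of biholomorphisms is continuous, with uniform H\"older-$\frac12$ bounds. Gaussier--Gong--Zimmer~\cite{GGZ} then showed that it is smooth, again when both families are strictly pseudoconvex. These proofs use scaling to the ball, Lempert's discs, and the completeness and smooth variation of the Bergman metrics. See Upadrashta~\cite{Up} for the variation of the Bergman kernel in some weakly pseudoconvex families.

Our main result removes the pseudoconvexity.

\begin{thm}\label{main}
Let $\cD,\widetilde\cD$ be smooth families in $\cc^n$ such that $D^\la$ is biholomorphic to $\tilde D^\la$ for each $\la$. Assume that
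\begin{enumerate}
\item[(i)] all $D^\la$ have finite D'Angelo type, or all $D^\la$ are convex, or more generally $\cD$ satisfies condition $(N)$ of section~$\ref{sec2}$;
\item[(ii)] all $D^\la$ are rigid, or more generally $\Aut(D^\la)$ is finite, of order independent of $\la$.
\end{enumerate}
Then every biholomorphism from $D^0$ onto $\tilde D^0$ belongs to a unique smooth family of diffeomorphisms $F^\la\colon\ov{D^\la}\to\ov{\tilde D^\la}$ that are holomorphic in $D^\la$.
\end{thm}

No geometric condition is imposed on $\widetilde\cD$. Hypothesis (i) holds for strictly pseudoconvex domains, for all domains with real analytic boundary, and on an open and dense set of smooth families. Hypothesis (ii) cannot be omitted: in the planar counterexample of~\cite{GG} the groups are finite and their order jumps, and by~\cite[Section 7]{GGZ} every non-rigid strictly pseudoconvex domain is a fiber of a counterexample.

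The theorem includes the boundary regularity of each $F^\la$. For two pseudoconvex domains, one of which is convex or of finite type, this regularity follows from work of Bell~\cite{Be}, Catlin~\cite{Ca} and Boas--Straube~\cite{BS}. For two real analytic boundaries it is a recent theorem of Edigarian~\cite{Ed}. We need estimates that are uniform in $\la$, and we obtain them directly, without the $\ov\pd$-Neumann problem.

We do not settle the question of~\cite{GG} for all domains of infinite type. For constant families it already contains the boundary regularity problem for arbitrary smoothly bounded rigid domains. We do reduce the general question to one of continuity.

\begin{thm}\label{cont}
Let $\cD,\widetilde\cD$ be any smooth families in $\cc^n$ such that each $\Aut(D^\la)$ is discrete. Let $\{F^\la\}$ be a continuous family of mappings on $\ov{D^\la}$ that send $D^\la$ biholomorphically onto $\tilde D^\la$. Then $\{F^\la\}$ is a smooth family of diffeomorphisms of the closures.
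\end{thm}

In section~\ref{sec2} we introduce condition $(N)$ and verify it for convex domains and for domains of finite type. In section~\ref{sec3} we show that the biholomorphisms cannot degenerate, and we compare the distances to the two boundaries. Section~\ref{sec4} contains the uniform estimates up to the boundary. In section~\ref{sec5} we study the linearized equivalence problem and prove both theorems.

\section{Analytic discs near the boundary}\label{sec2}

Let $\del$ be the signed distance to $\pd D^\la$, positive inside. We omit $\la$ from the notation. Fix $0<\del_0<1$ such that $\del$ is smooth in $(z,\la)$ where $|\del|\leq\del_0$. There the real gradient $N$ of $\del$ is a unit vector of $\cc^n$, the inner normal. We define $\tilde\del,\tilde N$ likewise for $\widetilde\cD$, with the same $\del_0$. We write $\langle z,w\rangle=\sum z_j\ov w_j$ and $|\cdot|_j$ for the $C^j$ norm. Constants, including those implied by $\lesssim$, never depend on $\la$.

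We say that $\cD$ satisfies \emph{condition $(N)$} if there is a nondecreasing function $\omega$ with $\int_0^{\del_0}\omega(t)\,dt/t<\infty$ such that
\begin{equation}\tag{$N$}
|d(N\circ\var)(0)|\leq\omega(\e)
\end{equation}
for all $\la$, all $0<\e\leq\del_0$, and all holomorphic maps $\var$ from the unit disc $\D$ into $D^\la$ with $\del\circ\var\leq\e$.

\begin{prop}\label{discs}
Suppose that for each $\la_0$ and each $p\in\pd D^{\la_0}$ one of the following holds:
\begin{enumerate}
\item[(a)] $p$ has finite type, that is, there is $T$ such that $\ord\del(p+\kappa)\leq T\ord\kappa$ for all nonconstant holomorphic germs $\kappa\colon(\cc,0)\to(\cc^n,0)$;
\item[(b)] for some ball $B$ centered at $p$, the set $B\cap D^\la$ is convex for all $\la$ near $\la_0$.
\end{enumerate}
Then $(N)$ holds with $\omega(\e)=C\e^\gamma$ for some $\gamma>0$.
\end{prop}

\begin{proof}
By the Cauchy estimates, the derivatives of each order of $\var$, $\del\circ\var$ and $N\circ\var$ are uniformly bounded on $\frac12\D$. By compactness we may assume that $(\var(0),\la)$ is close to a given $(p,\la_0)$.

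(a) We adapt the argument given for a real analytic boundary in~\cite[Lemma 4.1]{Ed}, working in the space of jets. Fix an integer $m\geq T^n$, and let $P_0$ be the Taylor polynomial of degree $2m$ of $\del(p+\cdot)$ for $\la=\la_0$. We claim that if $P$ is a real polynomial of degree at most $2m$ close to $P_0$, and $\kappa$ is a holomorphic germ with $\kappa(0)=0$, then
\begin{equation}\label{nocurve}
P\circ\kappa=O(|\zeta|^{2m+1})\quad\Longrightarrow\quad\kappa'(0)=0.
\end{equation}
This is D'Angelo's openness argument~\cite{DA}. We may assume $P(0)=0$. Write $P=2\RE h+|f|^2-|g|^2$, where $h$ and the vectors $f,g$ are holomorphic polynomials that vanish at $0$ and depend continuously on $P$. For a unitary matrix $U$, let $I(P,U)\subset\mathcal O_0$ be the ideal $(h,f-Ug)$. We have $|P|\lesssim|h|+|f-Ug|$ near $0$, and $\ord P_0\circ\kappa\leq T\ord\kappa$ for all nonconstant $\kappa$. So along each such $\kappa$ some element of $I(P_0,U)$ vanishes to order at most $T\ord\kappa$. By~\cite[Theorem 2.7]{DA}, an ideal with this property has colength at most $T^n$. Colength is upper semicontinuous and the unitary group is compact. Hence $I(P,U)$ has colength at most $m$ for all $U$ and all $P$ near $P_0$.

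If $P\circ\kappa=O(|\zeta|^{2m+1})$, then $h\circ\kappa=O(\zeta^{2m+1})$, and the Taylor coefficients of orders $1,\dots,m$ of $f\circ\kappa$ and of $g\circ\kappa$ have the same Gram matrix. Thus for some $U$ all elements of $I(P,U)$ are $O(\zeta^{m+1})$ along $\kappa$. If $\kappa'(0)\neq0$, the colength is then at least $m+1$. This proves~\eqref{nocurve}.

The Taylor coefficients $c_{ij}$, $i+j\leq2m$, of $P\circ\kappa$ are polynomials in $P$ and in the $2m$-jet of $\kappa$. By~\eqref{nocurve} and the \L ojasiewicz inequality, $|\kappa'(0)|\lesssim(\sum|c_{ij}|)^{2\gamma}$ for some $\gamma>0$, when $P$ is near $P_0$ and the jet is bounded. Take $\kappa=\var-\var(0)$, and let $P$ be the Taylor polynomial of $\del(\var(0)+\cdot)$. The $c_{ij}$ are then Taylor coefficients of $\del\circ\var$, so they are $O(\e^{1/2})$ by interpolation. Hence $|\var'(0)|\lesssim\e^\gamma$, which gives $(N)$.

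(b) Let $q$ be the boundary point nearest to $\var(0)$, and put $\ell(z)=\RE\langle z-q,N(q)\rangle$. By convexity, $\ell-\del\geq0$ on a fixed ball about $p$. Since this function has bounded $C^2$ norm, $|\nabla(\ell-\del)|^2\lesssim\ell-\del$ on a smaller ball. The latter contains $\var(c\D)$ for a fixed $c>0$. On $c\D$ the function $\ell\circ\var$ is positive and harmonic, and $\ell(\var(0))\leq\e$. Harnack's inequality gives $|N\circ\var-N(q)|\lesssim\e^{1/2}$ on $\frac c2\D$. By interpolation, $|d(N\circ\var)(0)|\lesssim\e^{1/4}$.
\end{proof}

The proof of (a) applies to all $C^\infty$-small perturbations of a family of finite type. Families with real analytic boundaries are dense, and they have finite type~\cite{DF78,DA}. So $(N)$ holds on an open and dense set of families.

\section{Interior estimates}\label{sec3}

From now on $G$ denotes the inverse of a biholomorphism $F\colon\Om\to\tilde\Om$, where $\Om=D^\la$ and $\tilde\Om=\tilde D^\la$.

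\begin{thm}\label{compact}
Suppose that $\cD$ satisfies $(N)$ and that $\Aut(\tilde D^\la)$ is discrete. Let $\la_j\to\la$, and let $F_j\colon D^{\la_j}\to\tilde D^{\la_j}$ be biholomorphisms. Then a subsequence converges, uniformly on compact sets, to a biholomorphism from $D^\la$ onto $\tilde D^\la$.
\end{thm}

If the sequence degenerates, we produce automorphisms as limits of translations. The idea is familiar from the scaling method; see Bedford--Pinchuk~\cite{BP}, Frankel~\cite{Fr} and Zimmer~\cite[Proposition 5.1]{Zi}. Here no model domain is needed.

\begin{proof}
We may assume that $F_j\to F_\infty$ on $\Om$ and $G_j\to G_\infty$ on $\tilde\Om$. If $G_\infty(y)\in\Om$ for some $y$, then $F_\infty\circ G_\infty$ is the identity near $y$. By Hurwitz's theorem neither Jacobian has a zero. Both maps are therefore open. They take values in $\tilde\Om$ and $\Om$, since these domains are the interiors of their closures, and so they are inverse to each other.

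Suppose instead that $G_\infty(\tilde\Om)\subset\pd\Om$. Apply $(N)$ to the restrictions of $G_j$ to small linear discs. Since $\omega(0+)=0$, we find that $N\circ G_\infty$ is a constant vector $\nu$. Put
$$
\Phi^j_\zeta(y)=F_j(G_j(y)+\zeta\nu).
$$
Fix a closed ball $K\subset\tilde\Om$. Choose $\e_0>0$ so that a holomorphic map within $\e_0$ of the identity on $K$ has nonzero Jacobian at the center. For fixed small $s>0$, the maps $\Phi_t^j$, $0\leq t\leq s$, are defined on $K$ for large $j$. Also $\Phi^j_s\to F_\infty(G_\infty+s\nu)$, whose Jacobian vanishes identically. Hence there is a first $t_j>0$ with $\sup_K|\Phi^j_{t_j}-\mathrm{id}|=\e_0$, and $t_j\to0$.

Let $H=\{\RE\zeta>0\}$. For $(\zeta,y)$ in a compact subset of $H\times\tilde\Om$ and $j$ large, $\del$ increases along the segment from $G_j(y)$ to $G_j(y)+t_j\zeta\nu$, because $N$ tends to $\nu$ there. So $\Psi^j_\zeta=\Phi^j_{t_j\zeta}$ is defined, and a subsequence converges to a holomorphic map $\Psi\colon H\times\tilde\Om\to\ov{\tilde\Om}$. The Jacobian of $\Psi_1$ is not identically zero. By Hurwitz's theorem, the Jacobian of $\Psi$ in $y$ has no zero on $H\times\tilde\Om$. It follows that the vector fields
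$$
Y_j=t_j(G_j')^{-1}\nu=(\pd_y\Psi^j)^{-1}\pd_\zeta\Psi^j
$$
converge on $\tilde\Om$ to a holomorphic field $Y$. As $\Psi^j$ is the flow of $Y_j$, the choice of $t_j$ gives $Y\not\equiv0$, and $\Psi_\zeta=\exp(\zeta Y)$ on $K$ for small $\zeta\in H$.

Let $s$ be real and small. By Vitali's theorem, $\Psi_{\tau+is}$ converges on $\tilde\Om$ as $\tau\downarrow0$ to a map $\Theta_s$, equal to $\exp(isY)$ on $K$. By Hurwitz's theorem again, $\Theta_s$ is open and maps $\tilde\Om$ into itself. We have $\Theta_s\circ\Theta_{-s}=\mathrm{id}$ near the center of $K$, and hence everywhere. Thus $\Aut(\tilde\Om)$ is not discrete, a contradiction.
\end{proof}

We call $F$ \emph{$c_0$-normalized} if $\del(z_0)\geq c_0$ and $\tilde\del(F(z_0))\geq c_0$ for some $z_0$. The next lemma holds for arbitrary smooth families. For pseudoconvex domains it is classical~\cite{Ra}. Without pseudoconvexity, Edigarian~\cite{Ed} proved $\tilde\del\circ F\lesssim\exp(-c\sqrt{\log(1/\del)})$ for proper maps, by pushing discs inward and continuing $F$ analytically. We need a power of $\del$, which we get by iterating on the radius of continuation itself.

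\begin{lemma}\label{dist}
Given $c_0>0$, there is $A\geq1$ such that, uniformly for $c_0$-normalized $F$,
$$
\del^A\lesssim\tilde\del\circ F\lesssim\del^{1/A}.
$$
\end{lemma}

\begin{proof}
Let $R(z)$, for $z\in\Om$, be the distance from $z$ to the boundary in the envelope of holomorphy of $\Om$. Then $\del\leq R\lesssim1$, the function $-\log R$ is plurisubharmonic, and $R$ is $1$-Lipschitz along segments in $\Om$. Bounded holomorphic functions extend to the envelope with the same bound, so $|F'|\lesssim1/R$.

For $y\in\tilde\Om$ put $r=c_1\tilde\del(y)$ and $\mu(y)=\inf_{B(y,r)}R\circ G$, where $c_1>0$ is a small constant. By the Cauchy estimates, $G(B(y,5r))$ has diameter $O(c_1)$. In particular $\mu(F(z_0))\geq c_0/2$. We claim that for a fixed $c>0$,
\begin{equation}\label{harnack}
R\circ G\geq c\mu(y)\quad\text{on }B(y,2r).
\end{equation}
This is clear if $\del(G(y))\geq\del_0/2$. Otherwise let $\nu=N(G(y))$. Then $\del(G+s\nu)\geq s/2$ on $B(y,5r)$ for all $s>0$ below a fixed bound. Take $s=c\mu(y)$ with $c$ small. The function $v=\log(2R(G+s\nu)/s)$ is nonnegative and superharmonic on $B(y,5r)$, and $v\geq\log(1/c)$ on $B(y,r)$. Averaging over balls of radius $3r$ gives $v\geq9^{-n}\log(1/c)\geq\log4$ on $B(y,2r)$. There we have $R(G+s\nu)\geq2s$, and so $R\circ G\geq s$. This proves~\eqref{harnack}.

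Consequently $\mu(y')\geq c\mu(y)$ when $|y'-y|\leq c_1\tilde\del(y)/2$. Any $y$ is reached from $F(z_0)$ in $O(1+|\log\tilde\del(y)|)$ such steps. Thus $R\circ G\gtrsim\tilde\del^{A-1}$ for some $A\geq1$. It follows that $(\tilde\del\circ F)^A$ has bounded gradient. It tends to $0$ at $\pd\Om$, so it is $O(\del)$. The other inequality follows by exchanging $F$ and $G$.
\end{proof}

\section{Regularity up to the boundary}\label{sec4}

In this section $\cD$ and $\widetilde\cD$ are arbitrary smooth families. By Lemma~\ref{dist}, for $c_0$-normalized $F$ the map $N\circ G$ is defined on a fixed collar $\{0<\tilde\del<c\}$.

\begin{thm}\label{bdry}
Consider a set of $c_0$-normalized biholomorphisms $F\colon D^\la\to\tilde D^\la$, with $\la$ varying, such that the maps $N\circ G$ have a common modulus of continuity on a fixed collar. Then each $F$ extends to a diffeomorphism of the closures, and $|F|_j+|G|_j$ is bounded on the set for every $j$.
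\end{thm}

The proof has three ingredients. Bell's integration by parts~\cite{Be}, performed on $\tilde\Om$, bounds the pairing of $J=\det F'$ with its derivatives of high order. The same integration by parts on $\Om$ turns this pairing into a Sobolev norm wherever the direction of differentiation is almost normal; compare Barrett's use of transverse holomorphic vector fields~\cite{Ba}. Finally, Gaussian factors, which play the role of Kohn's weights~\cite{Ko}, make the errors of localization small.

For a unit vector $\nu$ put $\pd_\nu=\sum\nu_j\pd/\pd z_j$, so that $2\pd_\nu\del=\langle\nu,N\rangle$, and put $L_\nu b=-\pd_\nu(b/\pd_\nu\del)$. Let $b\in C^\infty(\Om)$ be supported in $\{\del\leq\del_0/2,\ |N-\nu|\leq1/2\}$, and let $g$ be smooth near its support in $\Om$. Then
\begin{equation}\label{parts}
(j+1)\int_\Om\del^jb\,\ov g=\int_\Om\del^{j+1}(L_\nu b)\,\ov g-\int_\Om\del^{j+1}b\,\frac{\pd_\nu\ov g}{\pd_\nu\del},\qquad j\geq0,
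\end{equation}
whenever the three integrands are in $L^1$. To see this, integrate $\pd_\nu(\del^{j+1}b\ov g/\pd_\nu\del)$ against a cutoff function of $\del/t$ and let $t\to0$. The last integral vanishes if $g$ is holomorphic.

\subsection{The weights}
Fix an integer $\sigma>n$, let $k=2\sigma+1$, and let $0<\e<\del_0/8$. We shall choose $\e$ small. Constants $C_k$ do not depend on $\e$, nor on the numbers $r,M$ below; constants $C$ may. None depends on $F$.

The map $N\circ G$ extends continuously to $\pd\tilde\Om$. Take $r>0$ small, and a bounded number of points $y_i\in\pd\tilde\Om$ such that each $y\in\tilde\Om$ with $\tilde\del(y)\leq r/2$ is within $r$ of some $y_i$. Put $N_i=(N\circ G)(y_i)$. We choose $r<\del_0/8$, independently of $F$, so that
\begin{equation}\label{choice}
\del\circ G\leq\e,\quad|N\circ G-N_i|\leq\e,\quad|\tilde N-\tilde N(y_i)|\leq\tfrac12\qquad\text{on }\tilde\Om\cap B(y_i,4r).
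\end{equation}
Let $\chi_i\in C_0^\infty(B(y_i,3r))$ equal $1$ on $B(y_i,2r)$. Let $0\leq\psi_i\leq1$ be a smooth function on $\ov\Om$ that equals $1$ where $\del\leq2\e$ and $|N-N_i|\leq2\e$, and whose support in $\Om$ lies in
$$
V_i=\{0<\del<3\e,\ |N-N_i|<3\e\}.
$$
Let $S_i$ be a finite set of unit vectors within $\e$ of $N_i$ such that the operators $\pd_\nu^k$, $\nu\in S_i$, span all holomorphic derivatives $\pd^\alpha$ of order $k$. Such a set exists because a homogeneous holomorphic polynomial that vanishes on an open subset of the sphere is zero. These choices can be made with bounds independent of $F$, by translating and rotating fixed ones.

For $M\geq1$ and $|\beta|\leq k+1$ define
$$
e_i(y)=e^{M(2\langle y,y_i\rangle-|y_i|^2)},\qquad h_{i\beta}(y)=y^\beta e_i(y),\qquad Tb=J\cdot(b\circ F).
$$
Let $f$ be the vector with components $Th_{i\beta}$. For an index $a=(i,\beta,\nu)$ with $\nu\in S_i$, put
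$$
u_a=\pd_\nu^kTh_{i\beta},\qquad E_a=(-2)^{-k}L_\nu^kT(\chi_ih_{i\beta})-\psi_iu_a.
$$
Note that $E_a=0$ off $V_i$. Finally let $U=(\sum_a|u_a|^2)^{1/2}$ and $W=\sum_{|\alpha|<k}|\pd^\alpha f|$. Then $|\pd^\alpha f|\lesssim U$ for $|\alpha|=k$, with a constant independent of $M$.

\begin{lemma}\label{weights}
If $M$ is large enough, then at every point of $\Om$
\begin{gather}
\sum_{a\colon|F-y_i|\geq2r}|u_a|^2\leq(\e^2+C\del)U^2,\label{far}\\
\Bigl(\sum_a|E_a|^2\Bigr)^{1/2}\leq C_k\e U+C(\del U+W).\label{error}
\end{gather}
\end{lemma}

\begin{proof}
Fix $z$ and let $y=F(z)$. We use only the following property of the linear map $T$: for $|\alpha|\leq k$, the number $\pd^\alpha Tb(z)$ depends only on the holomorphic derivatives $\pd^\beta b(y)$, $|\beta|\leq k+1$. Replacing $b$ by its holomorphic Taylor polynomial at $y$, we get for every $l$
\begin{equation}\label{jets}
|\pd^\alpha T(be_l)(z)|\leq C_k|\pd^\alpha f(z)|\max_{|\beta|\leq k+1}|\pd^\beta b(y)|.
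\end{equation}
With $l=i$, this bounds $\pd_\nu^jT(\chi_ih_{i\beta})$ by $CW$ for $j<k$ and by $CU$ for $j=k$. If $\tilde\del(y)\geq r/2$, then $\del(z)\geq1/C$ by Lemma~\ref{dist}, and both inequalities follow.

Otherwise choose $l$ with $|y-y_l|\leq r$. If $|y-y_i|\geq2r$, then
$$
|e_i(y)/e_l(y)|=e^{M(|y-y_l|^2-|y-y_i|^2)}\leq e^{-3Mr^2}.
$$
Apply~\eqref{jets} to $b=h_{i\beta}/e_l$ and to $b=\chi_ih_{i\beta}/e_l$. We obtain
$$
|u_a|+|\pd_\nu^kT(\chi_ih_{i\beta})|\leq C'M^{k+1}e^{-3Mr^2}U,
$$
with $C'$ independent of $M$. The number $q$ of indices $a$ is also independent of $M$, so we can make the right side at most $\e q^{-1/2}U$. This gives~\eqref{far}. If $|y-y_i|<2r$, then $\pd_\nu^kT(\chi_ih_{i\beta})=u_a=\psi_iu_a$ at $z$. On $V_i$ the operator $(-2)^{-k}L_\nu^k$ equals $\langle\nu,N\rangle^{-k}\pd_\nu^k$ plus lower powers of $\pd_\nu$ with bounded coefficients, and $|\langle\nu,N\rangle-1|\leq4\e$. This gives~\eqref{error}.
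\end{proof}

\subsection{The main estimate}

\begin{lemma}\label{garding}
If $\e$ is small enough, then $|f|_j\leq C$ for $j<\sigma-n$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|_t$ be the $L^2$ norm on the layer $\{t\leq\del\leq2t\}$, and let $\eta=1/(2A)$. By Lemma~\ref{dist},
$$
\int_{\del<4t}|f|^2\lesssim\operatorname{vol}F(\{\del<4t\})\lesssim t^{2\eta}.
$$
The Cauchy estimates give $\|\pd^\alpha f\|_t\lesssim t^{\eta-|\alpha|}$ and $U\lesssim\del^{-k-n}$. For $\theta>0$ set
$$
m(t)=t^{\eta-k}(t+\theta)^{\sigma-\eta},\qquad K=\max\Bigl(1,\ \sup_{t>0}\frac{\|U\|_t}{m(t)}\Bigr)<\infty.
$$
We shall bound $K$ independently of $\theta$.

The function $t^{k-\eta}m(t)$ increases, while $t^{k-\sigma}m(t)$ decreases and is at least $1$. Hence $t^km(t)m(t+s)\leq s^km(s)^2\min\{(t/s)^\eta,s/t\}$. Summing over dyadic $t\leq1$, we get for $s\leq1$
\begin{equation}\label{sums}
\sum_t(C_k\e+Ct)\,t^km(t)m(t+s)\leq(C_k\e+Cs^{1/2})\,s^km(s)^2.
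\end{equation}
We also have $\int_0^\infty m(t+\tau)\,d\tau\leq tm(t)$. For a holomorphic function $v$, integration along normals gives
$$
\|v\|_t\lesssim\|v\|_{L^2(\del\geq\del_0/2)}+\sum_{l\geq0}2^lt\,\|\nabla v\|_{2^lt}.
$$
Applying this to the derivatives of $f$ of orders $k-1,\dots,0$ in turn, we get $\|W\|_t\leq CKtm(t)$. Thus~\eqref{error} yields
\begin{equation}\label{Et}
\Bigl(\sum_a\|E_a\|_t^2\Bigr)^{1/2}\leq(C_k\e+Ct)Km(t).
\end{equation}

Let $0<s\leq s_1$, where $s_1$ is small and independent of $F$ and $\theta$. For $0\leq\tau\leq2s$ and $z\in V_i$ we have $\del(z)+\tau/2\leq\del(z+\tau\nu)\leq\del(z)+\tau$. Define $u_a^\tau(z)=u_a(z+\tau\nu)$ on $V_i$, and $u_a^\tau=0$ elsewhere. Then
\begin{equation}\label{shift}
\Bigl(\sum_a\|u_a^\tau\|_t^2\Bigr)^{1/2}\leq C_kKm(t+\tau).
\end{equation}

\emph{Step 1.} A change of variables gives
$$
I_a:=\int_\Om T(\chi_ih_{i\beta})\,\ov{u_a^{2s}}=\int_{\tilde\Om}\chi_ih_{i\beta}\,\ov g,\qquad g=(u_a^{2s}\circ G)\det G'.
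$$
By~\eqref{choice}, $g$ is holomorphic on $\tilde\Om\cap B(y_i,4r)$. It is integrable because $u_a^{2s}$ is bounded. By Lemma~\ref{dist}, $|g|\lesssim\tilde\del^{-A(k+n)-n}$ uniformly in $s$. Repeated use of~\eqref{parts} on $\tilde\Om$, in the direction $\tilde N(y_i)$, inserts any power of $\tilde\del$. Hence $|I_a|\leq C$.

\emph{Step 2.} Using~\eqref{parts} $k$ times on $\Om$, we find
$$
k!\,(-2)^{-k}I_a=\int_\Om\del^k(\psi_iu_a+E_a)\,\ov{u_a^{2s}}.
$$
The integrability required there follows from~\eqref{jets} and $\|\pd^\alpha f\|_t\lesssim t^{\eta-|\alpha|}$. Put
$$
Q_a(\tau)=\int_\Om\psi_i\del^ku_a^\tau\,\ov{u_a^{2s-\tau}},\qquad0\leq\tau\leq s.
$$
By Step 1 and \eqref{sums}--\eqref{shift},
\begin{equation}\label{Q0}
\sum_a|Q_a(0)|\leq C+(C_k\e+Cs^{1/2})K^2s^km(s)^2.
\end{equation}

\emph{Step 3.} By~\eqref{shift}, the contributions of the layers to $Q_a(\tau)$ are summable uniformly in $\tau$, so $Q_a$ is continuous on $[0,s]$. For $\tau>0$ the integrand is smooth on $\ov\Om$. Since $u_a$ is holomorphic,
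$$
Q_a'(\tau)=\int_\Om\psi_i\del^k(\pd_\nu-\ov{\pd_\nu})\bigl(u_a^\tau\ov{u_a^{2s-\tau}}\bigr)
=-\int_\Om u_a^\tau\ov{u_a^{2s-\tau}}\,(\pd_\nu-\ov{\pd_\nu})(\psi_i\del^k).
$$
On $V_i$ we have $|(\pd_\nu-\ov{\pd_\nu})\del|=|\IM\langle\nu,N\rangle|\leq4\e$. Therefore
$$
\sum_a|Q_a'(\tau)|\leq K^2\sum_t(C_k\e+Ct)\,t^{k-1}m(t+\tau)m(t+s).
$$
Integrating in $\tau$ and using~\eqref{sums}, we see that $\sum_aQ_a(s)$ also satisfies a bound of the form~\eqref{Q0}.

\emph{Step 4.} Suppose that $2s\leq\del(x)\leq4s$ and $|F(x)-y_i|<2r$. Then $z=x-s\nu$ satisfies $\del(z)\geq s$ and, by~\eqref{choice}, $\psi_i(z)=1$. So~\eqref{far} gives
$$
\sum_aQ_a(s)=\sum_a\int_\Om\psi_i\del^k|u_a^s|^2\geq\tfrac12s^k\|U\|_{2s}^2.
$$
Since $s^km(s)^2\geq1$ and $m(s)\leq2^km(2s)$, we conclude that
$$
\|U\|_{2s}^2/m(2s)^2\leq C+(C_k\e+Cs^{1/2})K^2,\qquad0<s\leq s_1.
$$
Choose $\e$ so that $C_k\e\leq1/4$. This fixes $r$, $M$ and $C$. Then choose $s_1$ so that $Cs_1^{1/2}\leq1/4$. For $t\geq2s_1$ the ratio $\|U\|_t/m(t)$ is bounded independently of $\theta$. Thus $K^2\leq C+K^2/2$.

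Letting $\theta\to0$ gives $\|U\|_t\lesssim t^{\sigma-k}$. Hence $|\pd^\alpha f|\lesssim\del^{\sigma-k-n}$ for $|\alpha|=k$, and integration along normals proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{bdry}$]
It remains to divide by $J$; compare~\cite{BC}. Take $j\geq2An$ and $\sigma>j+n$. For $z\in\Om$ and a component $F_l$ of $F$, the function $J\,e_1(F)\,(F_l-F_l(z))^j$ is a combination of components of $f$ with bounded coefficients. Its $j$-th derivative at $z$ in any direction $\nu$ is $j!\,J\,e_1(F)(\pd_\nu F_l)^j$. So Lemma~\ref{garding} gives $|J||F'|^j\lesssim1$. Also
$$
|J|=|\det G'\circ F|^{-1}\gtrsim(\tilde\del\circ F)^n\gtrsim\del^{An}.
$$
Hence $|F'|\lesssim\del^{-1/2}$, and the maps $F$ are uniformly H\"older continuous.

The maps $\tilde N\circ F$ now have a common modulus of continuity, so Lemma~\ref{garding} applies with $F$ and $G$ exchanged. It shows that $\det G'$ is bounded, that is, $|J|\gtrsim1$. Each $F_l$ is the quotient of a component of $f$ by $Te_1$, and is therefore bounded in $C^j(\ov\Om)$ for every $j$. The same holds for $G$.
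\end{proof}

\section{Regularity in the parameter}\label{sec5}

Throughout this section, each $\Aut(\tilde D^\la)$ is assumed to be discrete. We first estimate vector fields that are almost holomorphic and almost tangent to the boundary. We then apply the estimate to finite differences in $\la$.

\begin{lemma}\label{linear}
There is an integer $l$ such that, for all $\la$ and all $X\in C^\infty(\ov{\tilde D^\la},\cc^n)$,
$$
|X|_0^2\lesssim|X|_{l+1}[X],\qquad\text{where }[X]=|\ov\pd X|_l+\sup_{\pd\tilde D^\la}|\RE\langle X,\tilde N\rangle|.
$$
\end{lemma}

\begin{proof}
We use the construction of section~\ref{sec4} with $\Om=\tilde\Om=\tilde D^\la$, $F=\mathrm{id}$ and $\sigma=n+3$, but now with
$$
Tb=\dv(bX):=\sum\pd(bX_j)/\pd z_j.
$$
This $T$ has the property used in the proof of Lemma~\ref{weights}, so \eqref{far} and~\eqref{error} hold. Let $l=k+2$ and $\mathcal E=|X|_{l+1}[X]$. Note that $[X]^2\lesssim\mathcal E$. The interior estimates for $\ov\pd$ give
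\begin{equation}\label{interior}
\del^j|\nabla^jX|\lesssim|X|_0+[X],\qquad j\leq l.
\end{equation}

Let $b=\chi_ih_{i\beta}$ and $u=u_a$. Apply the divergence theorem to the real vector field defined by $X$, multiplied by $b\ov u$. The boundary term and the term containing $\ov\pd u$ are $O(\mathcal E)$, so
$$
\int_\Om(Tb)\,\ov u=-\int_\Om b\,\ov{\dv(uX)}-\sum_j\int_\Om\frac{\pd b}{\pd\ov z_j}\,\ov{uX_j}+O(\mathcal E).
$$
Both $\ov\pd\dv(uX)$ and $\ov\pd(uX_j)$ are $O(\mathcal E)$. Thus~\eqref{parts} inserts the factor $\del^{2l}$ in the integrals on the right, with an error $O(\mathcal E)$. By~\eqref{interior} they are $O(|X|_0^2+\mathcal E)$. On the left, \eqref{parts} gives
$$
k!\,(-2)^{-k}\int_\Om(Tb)\,\ov u=\int_\Om\del^k(\psi_iu_a+E_a)\,\ov{u_a}+O(\mathcal E).
$$
Sum over $a$, and use \eqref{far} and~\eqref{error} with $\e$ small. We obtain
$$
\int\del^kU^2\lesssim|X|_0^2+\mathcal E+\int(\del^{k+1}U^2+\del^kW^2).
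$$
Recall Hardy's inequality $\int\del^j|v|^2\lesssim\int\del^{j+2}(|\nabla v|^2+|v|^2)$ for $j\geq0$. A derivative of $f$ of order at most $k$ that involves $\ov\pd$ is $O([X])$. Hence $\int\del^kW^2\lesssim\int\del^{k+2}(U^2+W^2)+\mathcal E$. We absorb the terms with extra powers of $\del$ near the boundary, and use~\eqref{interior} elsewhere. This gives $\int\del^k(U^2+W^2)\lesssim|X|_0^2+\mathcal E$.

After $\sigma+1$ further applications of Hardy's inequality, the same bound holds for the square of the Sobolev norm $\|f\|_{H^\sigma}$. Since $e_1X_j=T(z_je_1)-z_jTe_1$, the Sobolev embedding yields
$$
|X|_2^2\lesssim|X|_0^2+\mathcal E.
$$
If the lemma fails, there is a sequence of fields with $|X|_0=1$ and $\mathcal E\to0$. It is bounded in $C^2$, and $[X]\to0$. After we identify the domains by their parameterization, a subsequence converges in $C^1$ to a nonzero field on some $\ov{\tilde D^\la}$. This field is holomorphic inside and tangent to the boundary. Its flow consists of automorphisms, which contradicts discreteness.
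\end{proof}

Consider now a set of biholomorphisms $F\colon D^\la\to\tilde D^\la$ on which each $|F|_j+|G|_j$ is bounded. Put $v=F\circ\Gamma^\la$. Let $\ov\pd_\la$ be the pullback of $\ov\pd$ by $\Gamma^\la$, and let $\rho(\cdot,\la)$ be a smooth family of functions on $\cc^n$ equal to $\tilde\del$ near $\pd\tilde D^\la$. Then
$$
\mathcal P(\la,v):=\bigl(\ov\pd_\la v,\ \rho(v,\la)|_{\pd D^0}\bigr)=0.
$$
The map $\mathcal P$ is smooth from $[0,1]\times C^{l+1}(\ov{D^0})$ to $C^l(\ov{D^0})\times C^l(\pd D^0)$, with derivatives bounded on bounded sets. Let $\mathcal L$ be its derivative in $v$ at $(\la,v)$. Lemma~\ref{linear}, applied to $X=w\circ v^{-1}$, gives $|w|_0^2\lesssim|w|_{l+1}|\mathcal Lw|_l$. If $w$ ranges over a bounded subset of $C^\infty(\ov{D^0})$, interpolation gives $|w|_j\lesssim|w|_0^{1-\e}$ for all $j$ and all $\e>0$. For such $w$,
\begin{equation}\label{lin}
|w|_0^{1+\e}\lesssim|\mathcal Lw|_l.
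\end{equation}
If $(\la',v')$ comes from another member of the set, Taylor's formula and~\eqref{lin} give
\begin{equation}\label{two}
|v'-v|_0^{1+\e}\lesssim|\la'-\la|+|v'-v|_0^{2-2\e}.
\end{equation}

\begin{prop}\label{param}
Let $F^\la\colon D^\la\to\tilde D^\la$, $0\leq\la\leq1$, be biholomorphisms with $|F^\la|_j+|G^\la|_j$ bounded for each $j$. If the family is continuous, then it is smooth.
\end{prop}

\begin{proof}
Let $v(\la)=F^\la\circ\Gamma^\la$, and let $\Delta$ be the difference operator in $\la$ with step $h>0$. Write $w=O(h^{m-})$ if $|w|_j\lesssim h^{m-\e}$ for all $j$ and all $\e>0$, uniformly in $\la$. We show by induction that $\Delta^mv=O(h^{m-})$. By interpolation it suffices to estimate the $C^0$ norm. For $m=1$ this follows from~\eqref{two}, because $|\Delta v|_0\to0$ uniformly as $h\to0$.

Let $m\geq2$ and $\gamma(\la)=(\la,v(\la))$. By induction, $\Delta^i\gamma=O(h^{i-})$ for $i<m$, and hence $\Delta^m\gamma=O(h^{(m-1)-})$. For integers $0\leq p\leq m$ we have
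$$
0=\mathcal P(\gamma(\la+ph))=\mathcal P\Bigl(\gamma(\la)+\sum_{i=1}^m\binom pi\Delta^i\gamma(\la)\Bigr).
$$
Expand $\mathcal P$ at $\gamma(\la)$ to order $m$. The remainder is $O(h^m)$ in $C^l$. The coefficient of $d^r\mathcal P(\Delta^{i_1}\gamma,\dots,\Delta^{i_r}\gamma)$ is a polynomial in $p$ of degree $i_1+\dots+i_r$. Taking the $m$-th difference in $p$ therefore removes all terms with $i_1+\dots+i_r<m$. The only remaining term with $r=1$ is $\mathcal L\Delta^mv$. Each remaining term with $r\geq2$ is $O(h^{m-\e})$ in $C^l$ for every $\e>0$. Now~\eqref{lin} completes the induction.

By Marchaud's theorem (see~\cite[Chapters 2 and 6]{DL}), a continuous function $g$ on $[0,1]$ with $|g|\leq1$ and $|\Delta^mg|\leq h^{m-1/2}$ for all $h$ is of class $C^{m-1}$, with norm bounded in terms of $m$. Applied to the $x$-derivatives of $v(\la)(x)$, it bounds all derivatives in $(x,\la)$. So the family is smooth.
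\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Let $\mathcal I$ be the set of all pairs $(\la,F)$, where $F\colon D^\la\to\tilde D^\la$ is biholomorphic. By Theorem~\ref{compact}, these maps are all $c_0$-normalized for some $c_0>0$. Apply $(N)$ to the restrictions of $G$ to linear discs of center $y$ and radius $\tilde\del(y)/2$. With Lemma~\ref{dist}, this gives
$$
|\nabla(N\circ G)|\lesssim\omega(C\tilde\del^{1/A})/\tilde\del
$$
near the boundary. The right side is integrable along normals, so the maps $N\circ G$ have a common modulus of continuity. By Theorem~\ref{bdry}, each $|F|_j+|G|_j$ is bounded on $\mathcal I$. Identify $F$ with $v=F\circ\Gamma^\la$. Theorem~\ref{compact} now shows that $\mathcal I$ is compact in $[0,1]\times C^0(\ov{D^0})$.

By~\eqref{two} with $\la'=\la$, distinct points in a fiber of $\mathcal I\to[0,1]$ are at distance at least some fixed $c>0$. By compactness, for $\la$ near $\la_0$ each point over $\la$ is within $c/3$ of a point over $\la_0$. This defines an injection between the two fibers, which is a bijection by (ii). Its inverse gives local sections, and these are continuous because $\mathcal I$ is compact. So $\mathcal I$ is a finite covering of $[0,1]$, and each point lies on a unique continuous section. By Proposition~\ref{param} this section is smooth.
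\end{proof}

\begin{proof}[Proof of Theorem~$\ref{cont}$]
By continuity, the $F^\la$ are all $c_0$-normalized for some $c_0>0$, and the maps $\tilde N\circ F^\la$ have a common modulus of continuity. Apply Theorem~\ref{bdry} to their inverses, and then Proposition~\ref{param}.
\end{proof}

The theorem of~\cite{GGZ} allows several parameters, and ours extends in the same way.

\begin{cor}
Let $\cD,\widetilde\cD$ be smooth families with biholomorphic fibers, parameterized by an open subset of $\rr^d$. Suppose that the $D^\la$ are rigid, and that they are all of finite type or all convex. Then the biholomorphisms $F^\la\colon D^\la\to\tilde D^\la$ form a smooth family of diffeomorphisms of the closures.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, the map $\la\mapsto F^\la\circ\Gamma^\la$, with values in any of the Banach spaces $C^j$, is smooth along every smooth curve of parameters. Such a map is smooth by Boman's theorem~\cite[Section 3]{KM}.
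\end{proof}

\end{document}
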